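# Exact Condensate of Chiral Hard Core Bosons on a Lattice: Impurities, Disorder and Finite Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider hard core bosons with the chiral SLAC dispersion on a ring of $L$ sites, in an arbitrary external potential. We obtain the Green's function and the occupation $N_0$ of the condensate mode in closed form, in every eigenstate and at every temperature. Although the spectrum is that of free fermions, a static impurity causes no orthogonality catastrophe. In a periodic potential the condensate survives, and we calculate its fraction. For independent, identically distributed site energies we prove that $N_0=L^{2\nu-1+o(1)}$ if $\nu>1/2$ and that $N_0$ is bounded if $\nu<1/2$, where $\nu$ is the density of states at the Fermi level relative to the clean ring. Cauchy disorder of any strength destroys the uniform condensate, and the phase boundary of the remaining quasi-condensate is exactly a semicircle.

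## 1 Introduction

The edge modes of a two-dimensional system with broken time-reversal symmetry can propagate in one direction only. Placing a single such branch on a lattice requires long-range hopping, and the SLAC derivative [1] achieves this with an exactly linear dispersion. Valiente [2] studied hard core bosons with this kinetic energy as a model for chiral magnons. On the translation-invariant ring he found a simple eigenstate with the ground state energy of free fermions. He calculated its density correlations and, numerically, a momentum distribution peaked at the bottom of the band. Many-boson excitations, finite temperatures and external potentials for the bosons were not treated. The Jordan–Wigner transformation does not help with these, because the hopping is not restricted to nearest neighbours.

The algebra behind this model is known from other systems. Without a potential, the Hamiltonian is a combination of total spin operators and a Yangian generator of the Haldane–Shastry chain [3,4]. Its spectrum is therefore implicit in the theory of Gelfand–Tsetlin bases [5,6], for which norms and overlaps were recently derived in Ref. [7]. With a potential, the one-body Hamiltonian is a Calogero–Moser Lax matrix. Such matrices label representations of Cherednik algebras [8], and have been studied as random matrices [9]. The closest many-body work is that of De Clerck, Evnin and Vinet [10]. They solve translation-invariant chiral bosons with contact interactions in the continuum, label the eigenstates by fermionic configurations, and find a product formula for adding a particle at rest. To our knowledge, none of these works determines the condensate at finite temperature or in an external potential.

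In this work, we do both. We first diagonalize the lattice model in an arbitrary potential, adapting the exchange operators of Refs. [4,8,10]. The amplitudes of the condensate mode then factorize, as they do in Refs. [5,10], and this allows the thermal sum over all eigenstates to be carried out. Our main results are the resulting Green's function and occupation, Eqs. (15)–(17), and the exact exponent in a random potential, Eq. (23). We also solve the static impurity, Eq. (21), and arbitrary superlattices, Eq. (22). The state of Ref. [2] is the special case of zero potential and zero temperature, and we prove that it is the unique ground state at every filling.

## 2 Non-interacting particles

We use $\hbar v/a$ as the unit of energy and temperature, where $v>0$ is the speed and $a$ the lattice spacing. Energies and momenta are measured from the bottom of the band, the latter by a gauge transformation. The kinetic energies are then $0,\epsilon,\dots,(L-1)\epsilon$, with $\epsilon=2\pi/L$. With real site energies $V_j$, the one-body Hamiltonian is

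$$
h_{jj}=\pi-\frac{\epsilon}{2}+V_j,\qquad h_{jl}=\epsilon\,\theta_{jl}\quad(j\ne l),\qquad \theta_{jl}=\frac{z_l}{z_j-z_l},\quad z_j=e^{i\epsilon j}. \tag{1}
$$

Note that $\theta_{jl}^*=\theta_{lj}=-1-\theta_{jl}$. We call the eigenvalues $\lambda_1\le\dots\le\lambda_L$ and the normalized eigenvectors $u_s$.

Let $Z=\mathrm{diag}(z_j)$, and let $|\mathbf 1\rangle$ be the vector with all entries equal to one. Eq. (1) gives

$$
ZhZ^{-1}=h-\epsilon+\epsilon|\mathbf 1\rangle\langle\mathbf 1| . \tag{2}
$$

The rank-one perturbation $\epsilon|\mathbf 1\rangle\langle\mathbf 1|$ thus raises every level by $\epsilon$. By interlacing, for every potential [9],

$$
\lambda_{s+1}-\lambda_s\ge\epsilon . \tag{3}
$$

With $\chi(z)=\det(z-h)$, Eq. (2) also gives $\chi(z-\epsilon)/\chi(z)=1-\epsilon\langle\mathbf 1|(z-h)^{-1}|\mathbf 1\rangle$. Taking residues,

$$
|\langle u_r|\mathbf 1\rangle|^2=\prod_{t\ne r}\Big(1-\frac{\epsilon}{\lambda_r-\lambda_t}\Big). \tag{4}
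$$

We call a potential *generic* if all the inequalities (3) are strict, in which case no overlap (4) vanishes. Generic potentials are dense. Indeed, $\prod_{s\ne t}(\lambda_s-\lambda_t-\epsilon)$ is a polynomial in the $V_j$, and it is non-zero when these are far apart.

## 3 Interacting bosons

The many-body Hamiltonian is

$$
H=\sum_{j,l}h_{jl}\,b_j^\dagger b_l , \tag{5}
$$

where operators on different sites commute, $b_j^2=0$ and $[b_j,b_j^\dagger]=1-2n_j$. We write $N$ for the number of bosons and $\rho=N/L$ for the filling.

### 3.1 Two-body problem

Two bosons on the clean ring already show how a fermionic spectrum arises. At total momentum $\epsilon K$, with $0\le K\le L-1$, free pairs have energy $\epsilon K$ or $\epsilon(K+L)$. The doubly occupied state has weight $(K+1)/L$ in the lower level. Projecting it out removes one state from each level and creates one at energy $\epsilon(2K+1)$. For $K=L-1$ there is only the lower level, which loses one state.

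Altogether, each even multiple of $\epsilon$ loses one state and each odd multiple keeps its degeneracy. This is exactly the difference between bosonic and fermionic pairs.

### 3.2 Many-body problem

We show that, for every potential, there is an orthonormal basis labelled by the subsets $S\subset\{1,\dots,L\}$, with $N=|S|$ and

$$
H|S\rangle=\sum_{s\in S}\lambda_s\,|S\rangle . \tag{6}
$$

To prove this, we label the holes as well as the particles. Consider functions $\Psi(x_1,\dots,x_L)$ of a permutation of the sites, and let $P_{ij}$ exchange $x_i$ and $x_j$. The $N$-boson states are the functions symmetric in the first $N$ arguments and in the last $L-N$ arguments. Writing $\theta_{ij}$ for multiplication by $\theta_{x_ix_j}$ and $r_{ij}=\theta_{ij}P_{ij}$, define the Hermitian operators

$$
D_i=h_{x_ix_i}+\epsilon\sum_{j\ne i}r_{ij},\qquad Y_i=D_i+\epsilon\sum_{j<i}P_{ij}. \tag{7}
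$$

On $N$-boson states, $H=Y_1+\dots+Y_N$. The terms with $i\le N<j$ give the hopping to empty sites, and those with $i,j\le N$ cancel because $\theta_{ij}+\theta_{ji}+1=0$.

Directly from Eq. (7),

$$
P_{i,i+1}Y_i=Y_{i+1}P_{i,i+1}-\epsilon,\qquad [P_{i,i+1},Y_k]=0\quad(k\ne i,i+1). \tag{8}
$$

The $Y_i$ also commute with each other. In $[Y_1,Y_2]$ the diagonal terms drop out, since $r_{12}$ commutes with $h_{x_1x_1}+h_{x_2x_2}$. What remains is $\epsilon^2\sum_{k\ge3}\big([r_{12},r_{2k}]+[r_{12},r_{1k}]+[r_{1k},r_{2k}]\big)$. The coefficients of the two three-cycles in each summand are

$$
\theta_{12}\theta_{1k}-\theta_{1k}\theta_{k2}-\theta_{12}\theta_{2k},\qquad \theta_{12}\theta_{2k}+\theta_{1k}\theta_{21}-\theta_{1k}\theta_{2k}, \tag{9}
$$

and both vanish on inserting Eq. (1). Relabelling gives $[D_i,D_j]+\epsilon[D_i,P_{ij}]=0$, and for $i<j$ the left-hand side equals $[Y_i,Y_j]$.

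By Eq. (8), $P_{i,i+1}$ commutes with $Y_i+Y_{i+1}$ and $Y_iY_{i+1}$. Hence symmetric polynomials in $Y_1,\dots,Y_n$ commute with all $P_{i,i+1}$ with $i\ne n$.

Assume now that the potential is generic. Up to a factor, the constant function $1$ is the only fully symmetric function. Therefore $\prod_i(z-Y_i)\,1=\tilde\chi(z)\,1$ for some monic polynomial $\tilde\chi$ of degree $L$. Substituting $Y_1$ for $z$ gives $\tilde\chi(Y_1)\,1=0$. On functions of $x_1$ alone $Y_1$ acts as $h$, so $\tilde\chi(h)|\mathbf 1\rangle=0$. No overlap (4) vanishes, and so $\tilde\chi=\chi$.

There is thus a joint eigenvector $\phi$ whose eigenvalues $(y_1,\dots,y_L)$ are an ordering of the levels $\lambda_s$. By Eq. (8),

$$
\phi'=(y_{i+1}-y_i)P_{i,i+1}\phi-\epsilon\phi \tag{10}
$$

is a joint eigenvector with $y_i$ and $y_{i+1}$ exchanged. It is non-zero because $|y_{i+1}-y_i|>\epsilon$. All $L!$ orderings therefore occur, and by counting dimensions each occurs once.

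Let $\mathcal H_S$ be spanned by the joint eigenvectors with $\{y_1,\dots,y_N\}=\{\lambda_s:s\in S\}$. It is a joint eigenspace of the symmetric polynomials in $Y_1,\dots,Y_N$, so the bosonic space is the direct sum of its intersections with the $\mathcal H_S$. For bosonic $\Psi$ and $i\ne N$, Eq. (10) gives $\langle\phi'|\Psi\rangle=(y_{i+1}-y_i-\epsilon)\langle\phi|\Psi\rangle$. One component of $\Psi$ in $\mathcal H_S$ thus fixes all the others, and each intersection has dimension at most one. There are $\binom LN$ sets $S$, so each has dimension exactly one. On the bosonic space,

$$
|S\rangle\langle S|=\frac{\prod_{i\le N}\prod_{t\notin S}(Y_i-\lambda_t)}{\prod_{s\in S}\prod_{t\notin S}(\lambda_s-\lambda_t)} . \tag{11}
$$

By Eq. (3), these projectors are continuous in the potential. Eq. (6) therefore holds for all potentials, as do the closed formulas that we derive below for generic ones.

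The $N$-boson ground state is $S=\{1,\dots,N\}$, and it is unique. For $V=0$ we have $Y_i\,1=\epsilon(i-1)\,1$, so the ground state is the constant function, which is the state of Ref. [2].

### 3.3 Condensate mode

Let $B=\sum_jb_j$. The occupation of the mode at the bottom of the band is $N_0=\langle B^\dagger B\rangle/L$. Set $\sigma_t=1$ for $t\in S$ and $\sigma_t=-1$ otherwise. We show that

$$
B^\dagger|S\rangle=\sum_{r\notin S}c(S,r)\,|S\cup r\rangle,\qquad |c(S,r)|^2=W_r\equiv\prod_{t\ne r}\Big(1+\frac{\epsilon\sigma_t}{\lambda_r-\lambda_t}\Big). \tag{12}
$$

Note that $W_r\ge0$ does not depend on $\sigma_r$. It follows that $\langle S|B^\dagger B|S\rangle=\sum_{s\in S}W_s$.

On $N$-boson states, $B^\dagger$ acts as $1+\sum_{i\le N}P_{i,N+1}$. This commutes with the symmetric polynomials in $Y_1,\dots,Y_{N+1}$, which proves that only the states $|S\cup r\rangle$ appear. To find the amplitudes we use

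$$
[B,B^\dagger]=L-2N,\qquad [[H,B^\dagger],B^\dagger]=-2\epsilon\sum_{j\ne l}\theta_{jl}\,b_j^\dagger b_l^\dagger=\epsilon(B^\dagger)^2 . \tag{13}
$$

Take distinct $r,t\notin S$ and let $\Delta=\lambda_r-\lambda_t$. The matrix element of the second identity between $S$ and $S\cup t\cup r$ is

$$
(\Delta-\epsilon)\,c(S,t)\,c(S\cup t,r)=(\Delta+\epsilon)\,c(S,r)\,c(S\cup r,t). \tag{14}
$$

That of the first identity between $S\cup t$ and $S\cup r$ is $c(S\cup r,t)^*c(S\cup t,r)=c(S,r)c(S,t)^*$. Multiplying Eq. (14) by $c(S\cup t,r)^*$ and using this relation, we get

$$
|c(S\cup t,r)|^2=\frac{\Delta+\epsilon}{\Delta-\epsilon}\,|c(S,r)|^2
$$

whenever $c(S,t)\ne0$. For a generic potential, induction from $S=\emptyset$, which is Eq. (4), gives Eq. (12).

The retarded Green's function $G(z)=-(i/L)\int_0^\infty dt\,e^{izt}\langle[B(t),B^\dagger]\rangle$ in the state $|S\rangle$ is therefore $-L^{-1}\sum_r\sigma_rW_r/(z-\lambda_r)$. This is the partial fraction expansion of

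$$
G(z)=\frac1{2\pi}\bigg[1-\prod_{t=1}^L\Big(1+\frac{\epsilon\sigma_t}{z-\lambda_t}\Big)\bigg]. \tag{15}
$$

In the clean ground state only $W_N$ contributes to the occupation, and $N_0=N(L-N+1)/L$.

### 3.4 Finite temperature

Consider the Gibbs state at temperature $T=1/\beta$ and chemical potential $\mu$. By Eq. (6), the $\sigma_t$ are independent, with means $-\tanh(\beta\xi_t/2)$, where $\xi_t=\lambda_t-\mu$. Eq. (15) is affine in each $\sigma_t$, so the thermal Green's function is obtained by replacing each $\sigma_t$ with its mean. In particular, $1-2\pi G(\mu+i\omega)$ equals

$$
F(\omega)=\prod_t\Big(1+\frac{\epsilon\tanh(\beta\xi_t/2)}{\xi_t-i\omega}\Big). \tag{16}
$$

The occupation is

$$
N_0=\rho-\frac12+\frac{T}{2\pi}\sum_{n\in\mathbb Z}\big[\mathrm{Re}\,F(\omega_n)-1\big],\qquad\omega_n=2\pi nT. \tag{17}
$$

To see this, note that $\mathrm{Re}\,F(\omega)-1=\epsilon\sum_r\langle W_r\rangle\,\xi_r\tanh(\beta\xi_r/2)/(\xi_r^2+\omega^2)\ge0$. Using $T\sum_n\xi/(\xi^2+\omega_n^2)=\frac12\coth(\beta\xi/2)$, the sum in Eq. (17) becomes $\sum_r\langle W_r\rangle/2L=\langle BB^\dagger+B^\dagger B\rangle/2L$. Eq. (13) then gives the result. At $T=0$ the same argument applies, with $\tanh$ replaced by the sign function and $T\sum_n$ by $\int d\omega/2\pi$.

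There is no condensation in this mode at any $T>0$, whatever the potential. The part of the product (16) that is linear in $\epsilon$ contributes exactly $1/2$ to Eq. (17). The higher terms are bounded by $A^2e^A/2$, with $A=\min(\pi\beta,2\pi/|\omega|)$. Hence $N_0$ is bounded by a function of $T$ alone.

The same bound justifies the thermodynamic limit term by term. If $\epsilon\sum_t\delta(E-\lambda_t)$ converges weakly to $\nu(E)$, then Eq. (17) holds in the limit with

$$
F(\omega)=\exp\int dE\,\nu(E)\,\frac{\tanh[\beta(E-\mu)/2]}{E-\mu-i\omega}. \tag{18}
$$

For the clean ring, $\nu=1$ on $(0,2\pi)$. As $T\to0$ at fixed $\mu=2\pi\rho$, we use

$$
\int_0^{X}\frac{\xi\tanh(\beta\xi/2)}{\xi^2+\omega_n^2}\,d\xi=\ln\frac{\beta X}{2\pi}-\psi\big(|n|+\tfrac12\big)+o(1),
$$

where $\psi$ is the digamma function. Since $|F(\omega)|-1\le C/\omega^2$ uniformly in $T$, dominated convergence gives

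$$
N_0\sim\frac{\rho(1-\rho)}{2\pi T}\sum_{n\in\mathbb Z}e^{-2\psi(|n|+1/2)} . \tag{19}
$$

## 4 Bosons in external potentials

We now apply these formulas to three kinds of potential.

### 4.1 Static impurity

Let $|\Omega\rangle=(B^\dagger)^N|0\rangle/[N!\binom LN^{1/2}]$ be the clean ground state. Its overlap with any eigenstate in any potential is

$$
|\langle S|\Omega\rangle|^2=\binom LN^{-1}\prod_{s\in S,\ t\notin S}\Big(1+\frac{\epsilon}{\lambda_t-\lambda_s}\Big). \tag{20}
$$

Indeed, by Eq. (14), the amplitude for filling $S$ in the order $r_1,\dots,r_N$ is $A_S\prod_{i<j}[1+\epsilon/(\lambda_{r_j}-\lambda_{r_i})]$, with $A_S$ independent of the order. By Eq. (12), $|A_S|^2$ is the product in Eq. (20). The sum over orders is $N!\,A_S$, because antisymmetrizing $\prod_{i<j}(\lambda_{r_j}-\lambda_{r_i}+\epsilon)$ leaves only its part of highest degree. This proves Eq. (20).

Now take $V_j=U\delta_{j,1}$ with $U>0$, and let $L\to\infty$ with $N/L\to\rho\in(0,1)$. By Eq. (6), the energy shift is exactly that of fermions. For fermions the ground states with and without the impurity become orthogonal [2,11]. For the bosons, we show that their squared overlap tends to

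$$
\mathcal Z=\frac{1-\rho}{1-\rho+\rho e^{-2\pi/U}}\exp\bigg[-\int_0^{2\pi\rho}\!dk\int_{2\pi\rho}^{2\pi}\!dk'\,\frac{\delta(k')-\delta(k)}{(k'-k)^2}\bigg]>0, \tag{21}
$$

where $\delta(k)\in(0,1)$ solves $\pi\cot\pi\delta(k)=2\pi/U+\ln[(2\pi-k)/k]$.

Write $\lambda_t=\epsilon(t-1+\delta_t)$. For $t<L$ we have $0<\delta_t<1$, and $\delta_t$ is non-decreasing by Eq. (3). With $x=\lambda_t/\epsilon$, the eigenvalue equation is

$$
\frac{2\pi}{U}=\sum_{m=0}^{L-1}\frac1{x-m}=\pi\cot\pi\delta_t+\psi(x+1)-\psi(L-x).
$$

Hence $\delta_t\to\delta(k)$ as $\epsilon t\to k\in(0,2\pi)$. Moreover, $\delta_t-\delta_s\le C(t-s)/L$ for $s\le N<t<L$. Near the Fermi level this follows from $\psi'=O(1/L)$, and otherwise $t-s$ is of order $L$. The top level is a bound state, with $\lambda_L\to E_b=2\pi/(1-e^{-2\pi/U})$.

Since $\binom LN=\prod_{s\le N<t}[1+1/(t-s)]$, the logarithm of Eq. (20) for the ground state is

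$$
\sum_{s\le N<t}\Big[\ln\Big(1+\frac1{t-s+\delta_t-\delta_s}\Big)-\ln\Big(1+\frac1{t-s}\Big)\Big].
$$

For $t<L$, each term equals $-(\delta_t-\delta_s)(t-s)^{-2}[1+O(1/(t-s))]$ and is bounded by $C/[L(t-s)]$. These terms therefore converge to the exponent in Eq. (21), which is finite. The terms with $t=L$ converge to $\ln[E_b(1-\rho)/(E_b-2\pi\rho)]$, which gives the prefactor.

### 4.2 Superlattice

Let the potential have period $p$, with $L=pL_c$, and set $w=2\pi/p$. Let $e_1<\dots<e_p$ be the levels of Eq. (1) on a ring of $p$ sites with the same potential. Because the dispersion is linear, the Bloch Hamiltonian at quasi-momentum $\epsilon m$ is that $p\times p$ matrix shifted by $\epsilon m$. The levels are thus $e_\alpha+\epsilon m$, with $0\le m<L_c$. They fill the bands $[e_\alpha,e_\alpha+w)$, which are disjoint by Eq. (3).

Let band $\alpha$ be filled to a fraction $f\in(0,1)$, and let $d_{\alpha'}$ be the distance from the Fermi energy $e_\alpha+fw$ to band $\alpha'$. Then

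$$
\lim_{L\to\infty}\frac{N_0}{L}=\frac{f(1-f)}{p^2}\prod_{\alpha'\ne\alpha}\Big(1+\frac{w}{d_{\alpha'}}\Big). \tag{22}
$$

To prove this, note that $W_s=0$ whenever the next level is occupied and lies exactly $\epsilon$ higher. Only $s=N$ and the tops of the filled bands contribute to $N_0$. For the latter, Eq. (3) gives $W_s\le s(L-s+1)/(N-s+1)=O(L)$, which is negligible. In $W_N$ the product over each band telescopes. Band $\alpha$ gives $L_c^2f(1-f)+o(L^2)$, and band $\alpha'$ gives $1+w/d_{\alpha'}+o(1)$. Dividing by $L^2$ yields Eq. (22).

The condensate therefore survives a periodic potential of any strength at every incommensurate filling.

### 4.3 Random potential

Let the $V_j$ be independent and identically distributed, with an arbitrary distribution. Let $M(E)$ be the number of levels not above $E$. We show below that $M(E)/L$ converges almost surely to a deterministic function $\kappa(E)$. By Eq. (3), $\kappa$ is Lipschitz, and $\nu(E)=2\pi\kappa'(E)$ exists and lies in $[0,1]$ for almost every $E$.

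Fix any $\mu$ at which $\kappa$ is differentiable and $0<\kappa(\mu)<1$, and write $\nu=\nu(\mu)$. In the ground state with $N=M(\mu)$ bosons, almost surely,

$$
\lim_{L\to\infty}\frac{\ln N_0}{\ln L}=\max\{2\nu-1,\,0\}. \tag{23}
$$

If $\nu<1/2$, then $N_0$ stays bounded.

Eq. (16) depends on the levels at all distances from $\mu$, so the proof must count them on almost microscopic scales. We do this by cutting the ring into independent pieces.

**Cutting the ring.** For an interval $I$ of sites, let $h^I$ have diagonal entries $\pi+V_j$ and off-diagonal entries $-i/(j-l)$. Let $M_I$ be its counting function. For any partition of $\{1,\dots,L\}$ into $q$ intervals, any potential and any $E$,

$$
\Big|M(E)-\sum_IM_I(E)\Big|\le Cq\ln^2(2L). \tag{24}
$$

To see this, put $r=j-l$. The entries of $h-h^{\{1,\dots,L\}}$, including the diagonal ones, are

$$
-\frac{i}{r-L}-\frac{i}{r+L}+\epsilon g(\epsilon r),\qquad g(y)=\frac1{e^{iy}-1}+\frac iy+\frac{i}{y-2\pi}+\frac{i}{y+2\pi}.
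$$

The function $g$ is analytic for $|y|<4\pi$, while $|\epsilon r|<2\pi$. Its Taylor polynomial of degree $m$ gives a matrix of rank at most $m+1$, with an error $O((2/3)^m)$ in each entry.

The rest of $h-\bigoplus_Ih^I$ consists of the two pole terms, the coupling of each interval to all sites on its left, and the adjoints of these couplings. Each is $\pm i$ times a submatrix of $1/(x+y)$, with integers $0\le x\le L$ and $1\le y\le L$. For $2^n\le y<2^{n+1}$ we use the multipole expansion

$$
\frac1{x+y}=\sum_{k\ge0}\frac{(y_n-y)^k}{(x+y_n)^{k+1}},\qquad y_n=3\cdot2^{n-1}.
$$

Keeping $m$ terms gives an error at most $3^{-m}$ in each entry, and total rank at most $m(1+\log_2L)$.

Choose $m$ to be a large multiple of $\ln(2L)$, and take Hermitian parts. Then $h-\bigoplus_Ih^I$ is a matrix of rank at most $Cq\ln^2(2L)$ plus a matrix of norm less than $\epsilon$. By Eq. (3), a shift of $E$ by $\epsilon$ changes $M(E)$ by at most one. The min-max principle now gives Eq. (24).

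**Counting levels.** Let $m_\ell$ be the mean of $M_I(E)$ for an interval of $\ell$ sites. Applying Eq. (24) with one interval and with $q$ intervals gives $|m_{q\ell}-q\,m_\ell|\le Cq\ln^2(2q\ell)$. With $q=2$, this shows that $m_{2^n\ell}/(2^n\ell)$ converges as $n\to\infty$. With $\ell$ intervals of length $2^n$, it shows that the limit $\kappa(E)$ does not depend on $\ell$. Summing the errors for $q=2$,

$$
|m_\ell-\ell\kappa(E)|\le C\ln^2(2\ell).
$$

Fix a small $\tau>0$. Consider an energy window of width $\eta\le1$, with $R=L\eta\ge L^\tau$, and cut the ring into $q=\lceil\sqrt R\,\rceil$ nearly equal intervals. Their level counts in the window are independent. For large $L$ each count is at most $C\sqrt R$, by Eqs. (3) and (24) applied to a ring of the size of the interval. By Hoeffding's inequality [12], their sum is within $R^{4/5}$ of its mean, except with probability $2\exp(-cR^{1/10})$. The errors from Eq. (24) and from the means are $O(\sqrt R\ln^2L)$.

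The number of levels of $h$ in the window is therefore $L$ times the increment of $\kappa$, up to $2R^{4/5}$. The same argument with $q=\lceil\sqrt L\,\rceil$ gives $M(E)/L\to\kappa(E)$ almost surely.

The ground state is unchanged if we move $\mu$ to the nearest point of $[\lambda_N+\epsilon/2,\lambda_{N+1}-\epsilon/2]$, a shift of at most $\epsilon/2$. After this shift, set $d_t=|\lambda_t-\mu|/\epsilon\ge1/2$, and let $Q(y)$ count the $d_t\le y$. We always have $Q(y)\le\min(2y+1,L)$.

We now use the differentiability of $\kappa$, a union bound over integer $y$ and the Borel–Cantelli lemma. They give a constant $\eta_\tau>0$ such that, almost surely for all large $L$,

$$
|Q(y)-2\nu y|\le\tau y\qquad(L^\tau\le y\le\eta_\tau L). \tag{25}
$$

Define $\Lambda(y)=\sum_{d_t>y}1/d_t=-Q(y)/y+\int_y^\infty Q(x)x^{-2}dx$. Then

$$
\big|\Lambda(y)-2\nu\ln(L/y)\big|\le\tau\ln(L/y)+C_\tau\qquad(L^\tau\le y\le L). \tag{26}
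$$

For $y\le L^\tau$, the bound $Q(x)\le2x+1$ gives $\Lambda(y)\le(2\nu+3\tau)\ln L+C_\tau$.

**Upper bound.** At $T=0$, Eqs. (16) and (17) give

$$
N_0\le\frac12+\frac1{\pi L}\int_0^\infty\big(|F(\epsilon y)|-1\big)\,dy,\qquad |F(\epsilon y)|^2=\prod_t\frac{(d_t+1)^2+y^2}{d_t^2+y^2}.
$$

Using $Q(x)\le2x+1$ again,

$$
\ln|F(\epsilon y)|\le\sum_t\frac{d_t+1/2}{d_t^2+y^2}\le\Lambda(y)+C .
$$

We split the integral into three ranges.

- The range $y\le L^\tau$ contributes at most $C_\tau L^{2\nu+4\tau}$.
- By Eq. (26), the range $L^\tau\le y\le L$ contributes at most $C_\tau\int_1^L(L/y)^{2\nu+\tau}dy\le C_\tau'(L+L^{2\nu+4\tau})$.
- For $y\ge L$ we have $\ln|F|\le1$, and hence $|F|-1\le2\ln|F|$. Each factor of $|F|$ contributes $\pi/2$ to $\int_0^\infty\ln|F|\,dy$, so this range gives at most $\pi L$.

Altogether,

$$
N_0\le C_\tau\big(1+L^{2\nu-1+4\tau}\big).
$$

This is the upper bound in Eq. (23). For $\nu<1/2$ and small $\tau$, it also shows that $N_0$ is bounded.

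**Lower bound.** If $\nu>0$, the counting estimate places $\lambda_N$ within $\epsilon(L^\tau+1)$ of $\mu$ for large $L$. By Eq. (12), $LN_0\ge W_N=\prod_{t\ne N}(1+\epsilon/|\lambda_t-\lambda_N|)$. Therefore

$$
\ln(LN_0)\ge\sum_{d_t>L^\tau,\ t\ne N}\frac1{d_t+L^\tau+2}\ge\Lambda(L^\tau)-C\ge(2\nu-\tau)(1-\tau)\ln L-C_\tau .
$$

Finally, Eq. (2) shows that $H-\epsilon N+\epsilon B^\dagger B$ is unitarily equivalent to $H$. Its expectation value in the ground state of $H$ cannot lie below the ground state energy, so $N_0\ge N/L\to\kappa(\mu)>0$. Letting $\tau\to0$ completes the proof of Eq. (23).

**Low temperatures.** If $L\to\infty$ is taken first and $\nu>1/2$, then $N_0=T^{1-2\nu+o(1)}$ as $T\to0$. Indeed, let $u=\max(T,|\omega|)\le1$. Eq. (18) gives

$$
\ln|F(\omega)|=\int_{|E-\mu|>u}\frac{\nu(E)\,dE}{|E-\mu|}+O(1),
$$

and integration by parts shows that this is $[2\nu+o(1)]\ln(1/u)$ as $u\to0$. All terms of the sum in Eq. (17) are non-negative, so the term $n=0$ gives the lower bound. Summing $|F(\omega_n)|$ over $|\omega_n|\le1$ gives the upper bound. The other frequencies contribute $O(1)$, because there $\ln|F|\le\pi$, while $T\sum_n\ln|F(\omega_n)|=\pi$.

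**Cauchy disorder.** Let the $V_j$ have the centred Cauchy distribution of half-width $\gamma$. By Lloyd's identity [13], the averaged resolvent of $h$ at $\mathrm{Im}\,z>0$ is the clean resolvent at $z+i\gamma$. Hence $\pi\nu(\mu)=\arctan(\mu/\gamma)+\arctan[(2\pi-\mu)/\gamma]$, and

$$
2\nu-1=\frac2\pi\arctan\frac{\mu(2\pi-\mu)-\gamma^2}{2\pi\gamma}. \tag{27}
$$

This is less than one for every $\gamma>0$, so $N_0/L\to0$ however weak the disorder. Inside the semicircle

$$
(\mu-\pi)^2+\gamma^2<\pi^2,
$$

$N_0$ diverges with the exponent (27). Outside the semicircle it stays bounded. At half filling the exponent is $1-(4/\pi)\arctan(\gamma/\pi)$, and the transition occurs at $\gamma=\pi\hbar v/a$ in physical units.

## 5 Conclusions and outlook

We have extended the solution of chiral hard core lattice bosons from one state of the clean ring to every eigenstate, every potential and every temperature. The energies are fermionic, but the coherence properties are not. A single impurity leaves a finite ground state overlap, and a superlattice leaves a finite condensate fraction. In a random potential, the occupation of the condensate mode has an exponent fixed by the one-body density of states alone.

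Our results on $N_0$ concern the uniform mode. We have not bounded the largest eigenvalue of the one-body density matrix in a random potential, which could belong to a non-uniform orbital. Eq. (23) holds for every distribution of the disorder, but we have evaluated $\nu$ only in the Cauchy case, and we have not shown that $\nu<1$ for every non-degenerate distribution. The many-body problem at finite on-site repulsion, proposed in Ref. [2], remains open on the lattice.
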